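\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\im}{im}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}

\def\F{\mathcal{F}}
\def\S{\mathcal{S}}
\def\H{\mathcal{H}}
\def\C{\mathbb{C}}
\def\bt{\mathbf{t}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}

\title{Minimal transitive factorizations and eigenvalue angles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  To a factorization of a unitary transformation into reflections we attach a
  polynomial whose roots are the angles of the eigenvalues of the product. We
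  prove that in genus zero, on average over any finite Hurwitz orbit, deleting
  the last factor differentiates this polynomial. The theorem applies to all
  finite real and complex reflection groups, and its proof uses no
  classification. For shortest factorizations it holds for every
  Hurwitz-invariant probability measure. One coefficient of the identity yields
  Hurwitz's formula for minimal transitive factorizations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition of $n$, and let
$\alpha_\lambda\in\S_n$ have cycle type $\lambda$. A \emph{minimal transitive
factorization} of $\alpha_\lambda$ is an expression of it as a product of
$n+\ell-2$ transpositions that generate $\S_n$. Hurwitz \cite{Hur91} stated, and
Goulden and Jackson \cite{GJ97} proved, that the set $\F_\lambda$ of these
factorizations has cardinality
\begin{equation}\label{eq:hurwitz}
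\abs{\F_\lambda}=(n+\ell-2)!\,n^{\ell-3}\prod_{i=1}^{\ell}
\frac{\lambda_i^{\lambda_i}}{(\lambda_i-1)!}.
\end{equation}

There have been many attempts to explain \eqref{eq:hurwitz}. D\'enes \cite{Den59}
related the case of one cycle to trees. Kim, Seo, and Shin \cite{KSS} treated two
cycles by means of annular noncrossing permutations, which amounts to passing to
shortest reflection factorizations in the Weyl group $D_n$. Combinatorial proofs
for all $\lambda$ are in \cite{BMS00,DPS14}. Douvropoulos, Lewis, and Morales
\cite{DLM3} extended \eqref{eq:hurwitz} to parabolic quasi-Coxeter elements of
well-generated reflection groups. Their proof is case by case, with a computer
calculation for the exceptional groups.

The eigenvalues of $\alpha_\lambda$ other than $1$ are the numbers
$e^{2\pi\ii j/\lambda_i}$ with $0<j<\lambda_i$, and the product in
\eqref{eq:hurwitz} is $\lambda_1\cdots\lambda_\ell$ divided by the product of the
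angles $j/\lambda_i$. We will show that this reflects a law obeyed by all
symmetric functions $e_j$ of the angles, and that the law is not specific to
permutations or even to finite groups.

Let $V$ be a finite-dimensional Hermitian space. A \emph{reflection} is a unitary
map $t$ such that $\im(t-1)$ is a line, the \emph{root line} of $t$. Its
eigenvalue on this line is $e^{2\pi\ii\theta(t)}$ with $0<\theta(t)<1$. For a
tuple $\bt=(t_1,\dots,t_N)$ of reflections we use the following notation.
\begin{enumerate}[(1)]
\item The \emph{span} $U(\bt)$ is the sum of the root lines, and $r(\bt)$ is its
  dimension.
\item $\Theta(\bt)$ is the multiset of the $r(\bt)$ numbers $\theta\in(0,1]$ such
  that the $e^{2\pi\ii\theta}$ are the eigenvalues of $t_1\cdots t_N$ on
  $U(\bt)$. An eigenvalue $1$ on $U(\bt)$ thus has angle $1$.
\item The \emph{genus} and the \emph{angle polynomial} of $\bt$ are
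\[
g(\bt)=\sum_{i=1}^N\theta(t_i)-\sum_{\theta\in\Theta(\bt)}\theta,
\qquad
\chi_\bt(y)=y^{N-r(\bt)}\prod_{\theta\in\Theta(\bt)}(y-\theta).
\]
\end{enumerate}
The genus is a nonnegative integer. It vanishes for the elements of $\F_\lambda$,
for the factorizations counted in \cite{DLM3}, and for all tuples with
independent root lines, see Proposition~\ref{prop:genus}. The \emph{Hurwitz moves}
\[
(\dots,t_i,t_{i+1},\dots)\mapsto(\dots,t_it_{i+1}t_i^{-1},t_i,\dots)
\]
generate an action of the braid group. They preserve the product, the span, the
genus, and the angle polynomial.

\begin{thm}\label{thm:main}
  Let $\mu$ be a Hurwitz-invariant Borel probability measure on the set of
  $N$-tuples of reflections of genus zero with a given product $w$ and a given
  span $U$. Let $\chi$ be the common angle polynomial of these tuples. Assume
  that
  \begin{enumerate}[\rm(a)]
  \item $\mu$ has finite support, or
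  \item $N=\dim U$.
  \end{enumerate}
  Then for $0\le k\le N$ we have
  \begin{equation}\label{eq:main}
    \int\chi_{(t_1,\dots,t_k)}(y)\,d\mu(\bt)
    =\frac{k!}{N!}\,\frac{d^{N-k}}{dy^{N-k}}\,\chi(y).
  \end{equation}
\end{thm}

In terms of the elementary symmetric functions $e_j$, the identity says that
\begin{equation}\label{eq:ej}
\int e_j\bigl(\Theta(t_1,\dots,t_k)\bigr)\,d\mu(\bt)
=\frac{\binom kj}{\binom Nj}\;e_j\bigl(\Theta(t_1,\dots,t_N)\bigr),
\qquad 0\le j\le k.
\end{equation}

Case (a) covers every Hurwitz orbit of genus zero in every finite real or complex
reflection group. In case (b) the genus condition is automatic, the measure is
arbitrary, and the reflections may generate an infinite group. The right side of
\eqref{eq:main} does not depend on the group, the orbit, or the measure. For
instance, take the factorizations of the identity into $2r$ reflections that
generate a real reflection group of rank $r$. The angle polynomial of the first
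$r$ factors always averages to the shifted Legendre polynomial
(Corollary~\ref{cor:legendre}).

The right side of \eqref{eq:main} is also the expected characteristic polynomial
of the $k\times k$ corner of a Haar-random Hermitian matrix with characteristic
polynomial $\chi$, see \cite{GM20,MSS22}. So a finite Hurwitz orbit reproduces
this Haar average exactly. Marcus, Spielman, and Srivastava \cite{MSS18} found a
quadrature property of this kind for the group of permutation matrices.

The closest earlier result concerns $\S_n$. Once \eqref{eq:hurwitz} is granted,
the case $k=N-1$ of \eqref{eq:main} for $\F_\lambda$ is the genus zero part of the
cut-and-join equation for the Mari\~no--Vafa formula, proved by Liu, Liu, and Zhou
\cite{LLZ03}. For $\F_\lambda$, therefore, only our proof and interpretation are
new. For one cycle the law of a partial product is known explicitly \cite{FK18}.
The case $j=2$ of \eqref{eq:ej} is akin to the formula for the Hodge class on
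Hurwitz spaces \cite{KKZ11}, and in simply laced types it extends a count of
Ripoll \cite{Rip12} from Coxeter elements to all elements. To our knowledge,
outside the symmetric groups Theorem~\ref{thm:main} is new even for Coxeter
elements.

Our proof replaces the product $t_1\cdots t_N$ by a sum of $N$ matrices of rank
one, the residues of a Fuchsian system with monodromy $\bt$. This construction is
classical \cite{Del70}. Its use for finite Hurwitz orbits goes back to Dubrovin
and Mazzocco \cite{DM00}, and for branched covers see Korotkin \cite{Kor01}. The
new point is that certain traces of the residues become constant after averaging,
and that the constant can be evaluated in two ways.

Section~\ref{sec:fuchs} constructs the Fuchsian system, and
Section~\ref{sec:collide} describes its limit when singular points collide. In
Section~\ref{sec:average} we prove Theorem~\ref{thm:main}. In
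Section~\ref{sec:enum} we derive \eqref{eq:hurwitz} and several formulas for
reflection groups.

\section{Fuchsian systems with unitary monodromy}
\label{sec:fuchs}

Let $Z=\set{a_1,\dots,a_m}\subset\C$, and take a base point far out on the
positive real axis. A \emph{distinguished system} for $Z$ is a sequence
$\gamma_1,\dots,\gamma_m$ of counterclockwise simple loops, one around each point
and disjoint apart from the base point, whose product is homotopic to a large
counterclockwise circle. By a theorem of Artin \cite{Bir74}, any two distinguished
systems, for any two orderings of $Z$, are related up to homotopy by Hurwitz
moves.

Let $\rho$ be a unitary representation of $\pi_1(\C\setminus Z)$ on $V$. A
\emph{$\rho$-function} is a multivalued holomorphic function
$f:\C\setminus Z\to V$ whose continuation along each loop $\gamma$ is
$\rho(\gamma)f$.

\begin{lem}\label{lem:liouville}
  Let $f$ be a $\rho$-function that is bounded near each point of $Z$. Then
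  $\abs f$ satisfies the maximum principle on every disc. If $f$ is bounded, then
  it is a constant vector fixed by $\rho$.
\end{lem}

\begin{proof}
  The function $\abs f^2$ is single-valued and has Laplacian $4\abs{f'}^2$. Being
  bounded near $Z$, it extends to a subharmonic function on $\C$. A bounded
  subharmonic function on $\C$ is constant, and then $f'=0$.
\end{proof}

Fix a distinguished system with $\gamma_i$ encircling $a_i$. Suppose we are given
self-adjoint operators $\Lambda_1,\dots,\Lambda_m$ with spectra in $[0,1]$ and a
self-adjoint operator $\Lambda$ with spectrum in $(0,1]$, such that
\begin{equation}\label{eq:data}
\rho(\gamma_i)=e^{2\pi\ii\Lambda_i},\qquad
\rho(\gamma_1\cdots\gamma_m)=e^{2\pi\ii\Lambda},\qquad
\bigcap_{i=1}^m\ker\Lambda_i=0.
\end{equation}
Let $\H$ be the space of $\rho$-functions $f$ satisfying the following conditions.
\begin{enumerate}[(1)]
\item For each $i$, the function $(z-a_i)^{-\Lambda_i}f$ is holomorphic at $a_i$,
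  where $f$ is continued along the tail of $\gamma_i$.
\item The function $z^{-\Lambda}f$ is holomorphic at $\infty$.
\end{enumerate}
We write $\lead(f)\in V$ for the value of $z^{-\Lambda}f$ at $\infty$, using the
principal branch at the base point. If $1$ is not an eigenvalue of $\Lambda_i$,
then condition (1) at $a_i$ just says that $f$ is bounded near $a_i$.

\begin{lem}\label{lem:phi}
  The map $\lead:\H\to V$ is injective, and $\tr\Lambda\le\sum_i\tr\Lambda_i$. If
  equality holds, there is a unique matrix function $\Phi$ with columns in $\H$
  and $\lead(\Phi)=1$. It satisfies
  \[
  \abs{\det\Phi(z)}=\prod_{i=1}^m\abs{z-a_i}^{\tr\Lambda_i},\qquad
  M(z):=\Phi(z)^{-1}\Phi'(z)=\sum_{i=1}^m\frac{A_i}{z-a_i},
  \]
  where $A_i$ is similar to $\Lambda_i$ and $A_1+\dots+A_m=\Lambda$.
\end{lem}

\begin{proof}
  Suppose $\lead(f)=0$. Since the spectrum of $\Lambda$ lies in $(0,1]$, the
  function $f$ is bounded, so it is a constant $v$ by Lemma~\ref{lem:liouville}.
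  Condition (1) forces $\Lambda_iv=0$ for all $i$, and hence $v=0$. In particular
  $\dim\H\le\dim V$.

  The local frames $(z-a_i)^{\Lambda_i}$ and $z^\Lambda$ extend the flat bundle of
  $\rho$ to a holomorphic vector bundle on the Riemann sphere. This bundle has
  degree $d=\tr\Lambda-\sum_i\tr\Lambda_i$, and $\H$ is its space of sections. The
  Riemann--Roch theorem gives $\dim\H\ge\dim V+d$. Thus $d\le0$, and if $d=0$ then
  $\lead$ is bijective, which defines $\Phi$.

  In that case $\det\Phi\cdot\prod_i(z-a_i)^{-\tr\Lambda_i}$ is entire and its
  modulus tends to $1$ at $\infty$, so it is a constant of modulus $1$. It follows
  that $\Phi$ is invertible outside $Z$, and that $\Phi=(z-a_i)^{\Lambda_i}G_i(z)$
  near $a_i$ with $G_i$ holomorphic and invertible. The function $M$ is
  single-valued, and near $a_i$ we have
  \[
  M=\frac{G_i^{-1}\Lambda_iG_i}{z-a_i}+G_i^{-1}G_i'.
  \]
  In the same way $M=\Lambda/z+O(z^{-2})$ at $\infty$. The formula for $M$ follows.
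\end{proof}

For a tuple $\bt$ of reflections, let $\Lambda(\bt)$ be the self-adjoint operator
that vanishes on $U(\bt)^\perp$, has spectrum $\Theta(\bt)$ on $U(\bt)$, and
satisfies $e^{2\pi\ii\Lambda(\bt)}=t_1\cdots t_N$. For a single reflection,
$\Lambda(t)$ is $\theta(t)$ times the projection onto the root line.

Suppose $U(\bt)=V$. Then the operators
\begin{equation}\label{eq:full}
\Lambda(t_1),\ \dots,\ \Lambda(t_N);\qquad \Lambda=\Lambda(\bt)
\end{equation}
satisfy \eqref{eq:data} for the representation that sends $\gamma_i$ to $t_i$. For
$1\le k\le N$ we can also merge the first $k$ factors, which gives data
\begin{equation}\label{eq:merged}
\Lambda(t_1,\dots,t_k),\ \Lambda(t_{k+1}),\ \dots,\ \Lambda(t_N);\qquad
\Lambda=\Lambda(\bt)
\end{equation}
on $N-k+1$ points. These satisfy \eqref{eq:data} as well.

\begin{prop}\label{prop:genus}
  Let $\bt$ be an $N$-tuple of reflections with product $w$.
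  \begin{enumerate}[\rm(1)]
  \item The genus is an integer, and $0\le g(t_1,\dots,t_k)\le g(\bt)$ for all $k$.
  \item If $N+\dim\im(w-1)=2r(\bt)$, then $g(\bt)=0$.
  \item If the root lines are independent, then $w$ fixes no nonzero vector of
    $U(\bt)$, and $g(\bt)=0$.
  \end{enumerate}
\end{prop}

\begin{proof}
  We may assume $V=U(\bt)$. Taking determinants shows that $g(\bt)$ is an integer.
  The inequality in Lemma~\ref{lem:phi} reads $g(\bt)\ge0$ for \eqref{eq:full},
  and $g(t_1,\dots,t_k)\le g(\bt)$ for \eqref{eq:merged}. Applying the first of
  these to $(t_1,\dots,t_k)$ completes (1).

  Passing to $\bt^*=(t_N^{-1},\dots,t_1^{-1})$ replaces every angle $\theta<1$ by
  $1-\theta$ and keeps the angles equal to $1$. Therefore
  \[
  g(\bt)+g(\bt^*)=N+\dim\im(w-1)-2r(\bt),
  \]
  and (2) follows from (1).

  For (3), write $wv-v=\sum_i(t_i-1)t_{i+1}\cdots t_Nv$. The $i$th term lies in
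  the $i$th root line, so $wv=v$ forces every term to vanish. Reading the terms
  from $i=N$ down, we see that all $t_i$ fix $v$, so $v=0$. Now (2) applies.
\end{proof}

\begin{rmk}
  The hypothesis of (2) is the case of equality in Scott's inequality
  \cite{Sco77}. It holds for $\F_\lambda$, since $(n+\ell-2)+(n-\ell)=2(n-1)$. By
  \cite{DLM2} it holds for the minimum-length full factorizations of any parabolic
  quasi-Coxeter element. For a transitive tuple of transpositions, $g(\bt)$ is the
  genus of the associated branched cover.
\end{rmk}

From now on we consider tuples of genus zero with span $V$. By
Proposition~\ref{prop:genus}, equality holds in Lemma~\ref{lem:phi} for both
\eqref{eq:full} and \eqref{eq:merged}. So each of them has a solution $\Phi$ and
residues $A_i$. For \eqref{eq:full} the space $\H$ is defined by boundedness and
the condition at $\infty$. Hence $\Phi$ depends only on $Z$ and $\rho$, and not on
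the distinguished system used to describe $\rho$.

\section{Colliding singular points}
\label{sec:collide}

Fix $1\le k\le N$, distinct points $v_1,\dots,v_k\in\C$, and distinct points
$a,a_{k+1},\dots,a_N\in\C$. For small $\eps\ne0$ consider the configuration
\begin{equation}\label{eq:config}
u(\eps)=(a+\eps v_1,\ \dots,\ a+\eps v_k,\ a_{k+1},\ \dots,\ a_N).
\end{equation}
We regard $\eps$ as a point of the sector $0\le\arg\eps\le2\pi$.

Let $D$ be a small closed disc centered at $a$. Choose a distinguished system
$\gamma,\gamma_{k+1},\dots,\gamma_N$ for the points $a,a_{k+1},\dots,a_N$, in which
$\gamma$ runs to $\partial D$, around it, and back, while the other loops avoid
$D$. Choose also a distinguished system for $v_1,\dots,v_k$, lying in a disc
$\abs\zeta\le c$. Transport it by $\zeta\mapsto a+\eps\zeta$, and join it to the
tail of $\gamma$ by a path in the annulus $c\abs\eps\le\abs{z-a}$ of $D$ that
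varies continuously with $\eps$. This gives a distinguished system for $u(\eps)$
whose first $k$ loops have product $\gamma$.

A tuple $\bt$ now defines a representation $\rho_\eps$ for each $\eps$. Outside the
disc $\abs{z-a}\le c\abs\eps$ it agrees with the representation $\rho_0$ of the
merged data. We write $\H_\eps,\Phi_\eps,M_\eps$ for the objects attached to
\eqref{eq:full} at $u(\eps)$, and $\H_0,\Phi_0,M_0$ for those attached to
\eqref{eq:merged}.

\begin{lem}\label{lem:collide}
  As $\eps\to0$ in the sector, $M_\eps\to M_0$ locally uniformly on
  $\C\setminus\set{a,a_{k+1},\dots,a_N}$.
\end{lem}

\begin{proof}
  Fix $R\ge1$ such that the disc $\abs z<R$ contains $D$ and all $a_i$, and let
  $\eps_\nu\to0$. We first claim that if $f_\nu\in\H_{\eps_\nu}$ and
  $\abs{f_\nu}\le1$ on $\abs z=R$, then a subsequence converges locally uniformly
  to some $f\in\H_0$, with $\lead(f_\nu)\to\lead(f)$.

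  By the maximum principle, $\abs{f_\nu}\le1$ for $\abs z\le R$, and
  $\abs{z^{-\Lambda}f_\nu}\le1$ for $\abs z\ge R$. By Montel's theorem a
  subsequence converges to a $\rho_0$-function $f$. The limit is bounded near the
  finite singular points, $z^{-\Lambda}f$ is holomorphic at $\infty$, and the
  leading coefficients converge. Boundedness gives condition (1) at
  $a_{k+1},\dots,a_N$. At $a$, decompose $f$ in an orthonormal eigenbasis of
  $\Lambda(t_1,\dots,t_k)$. Boundedness gives condition (1) for the components
  whose eigenvalue is less than $1$. A component with eigenvalue $1$ is
  holomorphic in $D$, and we must show that it vanishes at $a$.

  Let $U'=U(t_1,\dots,t_k)$, which is stable under $t_1,\dots,t_k$. Let $h_\nu$ be
  the orthogonal projection of $f_\nu$ to $U'$ over $D$. The functions
  $\zeta\mapsto h_\nu(a+\eps_\nu\zeta)$ are bounded by $1$, they have monodromy
  $t_1,\dots,t_k$, and their domains exhaust $\C\setminus\set{v_1,\dots,v_k}$. By
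  Lemma~\ref{lem:liouville}, any limit of them is a vector of $U'$ fixed by
  $t_1,\dots,t_k$, so it is zero. Hence $h_\nu\to0$ uniformly on the circle
  $\abs{z-a}=2c\abs{\eps_\nu}$.

  A component with eigenvalue $1$ is a component of $h_\nu$, and it is
  single-valued on the annulus between this circle and $\partial D$. Its mean
  values on the two boundary circles are therefore equal. So the corresponding
  component of $f$ has mean value zero on $\partial D$, and it vanishes at $a$.
  This proves the claim.

  Now let $v\in V$, and let $m_\nu$ be the maximum of $\abs{\Phi_{\eps_\nu}v}$ on
  $\abs z=R$. If $m_\nu\to\infty$ along a subsequence, the claim applied to
  $\Phi_{\eps_\nu}v/m_\nu$ gives a nonzero $f\in\H_0$ with $\lead(f)=0$. This
  contradicts Lemma~\ref{lem:phi}. Thus $m_\nu$ is bounded, and by the claim every
  limit of $\Phi_{\eps_\nu}v$ equals $\Phi_0v$. We conclude that
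  $\Phi_\eps\to\Phi_0$. Since $\Phi_0$ is invertible, $M_\eps\to M_0$.
\end{proof}

For measures with infinite support we also need a bound that is uniform in $\bt$.

\begin{lem}\label{lem:bound}
  Suppose that $w$ fixes no nonzero vector, and let $R\ge1$ and $\delta>0$. There
  is a constant $C$, depending only on $w,N,R,\delta$, with the following
  property. For every $N$-tuple $\bt$ of genus zero with product $w$, every
  configuration in $\abs z<R$, and every distinguished system, we have
  $\|M(z)\|\le C$ whenever $\abs z\le R$ and $z$ has distance at least $\delta$
  from the configuration. For a fixed configuration and fixed loops, $M$ depends
  continuously on $\bt$.
\end{lem}

\begin{proof}
  Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $\Lambda$, and let
  $\alpha<1$ be the largest. Let $f=\Phi v$ with $\abs v=1$, and let $m$ be the
  maximum of $\abs f$ on $\abs z=R$. We work in an orthonormal eigenbasis of
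  $\Lambda$. The function $z^{-\alpha_j}f_j$ is holomorphic on $\abs z\ge R$
  including $\infty$. It is bounded there by $mR^{-\alpha_j}$ and takes the value
  $v_j$ at $\infty$. For $s>1$ the Schwarz lemma gives
  \[
  \abs{f_j(z)}\le(sR)^{\alpha_j}\abs{v_j}+2m\,s^{\alpha_j-1}
  \qquad\text{on }\abs z=sR.
  \]
  By Lemma~\ref{lem:liouville} we get $m\le sR+2\sqrt n\,s^{\alpha-1}m$. Choosing
  $s$ with $2\sqrt n\,s^{\alpha-1}\le\frac12$, we obtain $\|\Phi\|\le2sR$ on
  $\abs z\le R$.

  The same bound with $R+\delta$ in place of $R$, together with Cauchy's estimate,
  bounds $\Phi'$ at the points in question. At these points
  $\abs{\det\Phi}\ge\min(1,\delta)^N$ by Lemma~\ref{lem:phi}. This bounds $M$.

  Finally, let $\bt^\nu\to\bt$. The corresponding matrices $\Phi_\nu$ are uniformly
  bounded on bounded sets. Any limit of them has monodromy $\bt$, is bounded near
  the singular points, and has leading coefficient $1$. So it equals the matrix
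  $\Phi$ of $\bt$.
\end{proof}

\section{Averaging over the Hurwitz action}
\label{sec:average}

Theorem~\ref{thm:main} will follow from its case $k=N-1$. Let $\mu$ be as in the
theorem, with $N\ge2$. We may assume $V=U$, and we put $n=\dim V$. All tuples under
consideration have the same operator $\Lambda=\Lambda(\bt)$. In case (b),
Lemma~\ref{lem:bound} applies by Proposition~\ref{prop:genus}(3).

Fix $y\in\C$ outside the spectrum of $\Lambda$. Given distinct points
$u=(u_1,\dots,u_N)$, choose a distinguished system for them, in any order. Each
tuple $\bt$ then defines a Fuchsian system. Let $A_i(u,\bt)$ be its residue at
$u_i$, and define
\[
\varphi_i(u)=\int\tr\bigl((y-\Lambda)^{-1}A_i(u,\bt)\bigr)\,d\mu(\bt).
\]
The integral exists in case (b) by Lemma~\ref{lem:bound}. We proceed in three steps.
\begin{enumerate}
\item The $\varphi_i$ are single-valued holomorphic functions of $u$.
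  (Lemma~\ref{lem:holo})
\item They are constant, and symmetry determines the constant.
  (Lemma~\ref{lem:const})
\item Letting $N-1$ of the points collide gives the case $k=N-1$ of
  \eqref{eq:main}. (Lemma~\ref{lem:step})
\end{enumerate}

\begin{lem}\label{lem:holo}
  The function $\varphi_i$ does not depend on the distinguished system, and it is
  holomorphic on the space of $N$ distinct points. Permuting the points permutes
  the functions $\varphi_i$ accordingly.
\end{lem}

\begin{proof}
  A change of distinguished system changes the tuple describing a representation
  by a fixed sequence of Hurwitz moves. Since $\mu$ is invariant, the induced
  measure on representations depends only on the set $\set{u_1,\dots,u_N}$. This
  proves the first and last assertions.

  For $u$ in a small polydisc we may keep the same loops. For fixed $\bt$, the
  bundles in the proof of Lemma~\ref{lem:phi} then form a holomorphic family, and
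  each has an $n$-dimensional space of sections. By Grauert's theorem \cite{GR84}
  these spaces form a holomorphic vector bundle over the polydisc, which is
  trivialized by $\lead$. Hence $\Phi$ and the residues are holomorphic in $u$.
  The integrand is locally bounded uniformly in $\bt$, by finiteness in case (a)
  and by Lemma~\ref{lem:bound} in case (b). So $\varphi_i$ is holomorphic.
\end{proof}

\begin{lem}\label{lem:const}
  For all $i$ and $u$ we have
  $\varphi_i(u)=\frac1N\tr\bigl((y-\Lambda)^{-1}\Lambda\bigr)$.
\end{lem}

\begin{proof}
  We first show that $\varphi_i$ extends across the hyperplanes where two points
  coincide. By symmetry it is enough to consider \eqref{eq:config} with $k=2$ and
  $(v_1,v_2)=(0,1)$. For fixed $\bt$, Lemma~\ref{lem:collide} gives
  \[
  \eps A_2=\frac1{2\pi\ii}\oint_{\partial D}(z-a)M_\eps(z)\,dz
  \ \longrightarrow\
  \frac1{2\pi\ii}\oint_{\partial D}(z-a)M_0(z)\,dz=0,
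  \]
  because $M_0$ has at most a simple pole at $a$. Similarly $A_1+A_2$ and
  $A_3,\dots,A_N$ are integrals of $M_\eps$ over fixed circles, so they converge.
  Thus $\eps A_i\to0$ for every $i$.

  It follows that $\eps\varphi_i(u(\eps))\to0$ as $\eps\to0$. This is immediate in
  case (a). In case (b) it follows by dominated convergence, since
  Lemma~\ref{lem:bound} bounds the contour integrals. Hence the Laurent series of
  $\varphi_i$ in $u_2-u_1$ has no negative terms, and $\varphi_i$ is holomorphic
  wherever only two points coincide. The remaining set has codimension at least
  two, so $\varphi_i$ is an entire function on $\C^N$ by Hartogs' theorem.

  For $s>0$, the solution at $su$ is $\Phi(z/s)s^\Lambda$, where $\Phi$ is the
  solution at $u$. Its residues are $s^{-\Lambda}A_is^\Lambda$, and therefore
  $\varphi_i(su)=\varphi_i(u)$. Letting $s\to0$ shows that $\varphi_i$ is constant.
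  By Lemma~\ref{lem:holo} the $N$ constants are equal. Their sum is
  $\tr((y-\Lambda)^{-1}\Lambda)$, since $A_1+\dots+A_N=\Lambda$.
\end{proof}

\begin{lem}\label{lem:step}
  We have $\displaystyle\int\chi_{(t_1,\dots,t_{N-1})}(y)\,d\mu(\bt)=\frac1N\chi'(y)$.
\end{lem}

\begin{proof}
  Let $\Delta(y)=\det(y-\Lambda)$, so that $\chi=y^{N-n}\Delta$. Since $A_N$ has
  rank one,
  \[
  \det(y-\Lambda+A_N)=\Delta(y)\Bigl(1+\tr\bigl((y-\Lambda)^{-1}A_N\bigr)\Bigr).
  \]
  We have $\tr((y-\Lambda)^{-1}\Lambda)=y\Delta'/\Delta-n$. So
  Lemma~\ref{lem:const} gives, for every $u$,
  \begin{equation}\label{eq:avg}
  \int\det\bigl(y-\Lambda+A_N(u,\bt)\bigr)\,d\mu(\bt)
  =\frac{(N-n)\Delta(y)+y\Delta'(y)}{N}.
  \end{equation}

  Now take $u=u(\eps)$ with $k=N-1$, and let $\eps\to0$. By
  Lemma~\ref{lem:collide}, $A_N$ tends to the residue of $M_0$ at $a_N$. Hence
  $\Lambda-A_N$ tends to the residue of $M_0$ at $a$, which is similar to
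  $\Lambda(t_1,\dots,t_{N-1})$. The integrand in \eqref{eq:avg} therefore tends to
  \[
  \det\bigl(y-\Lambda(t_1,\dots,t_{N-1})\bigr)
  =y^{n-N+1}\chi_{(t_1,\dots,t_{N-1})}(y).
  \]
  We may pass to the limit under the integral, again by finiteness or by
  Lemma~\ref{lem:bound}. Multiplying by $y^{N-n-1}$ gives the assertion for all but
  finitely many $y$, and hence as an identity of polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Lemma~\ref{lem:step} holds trivially for $N=1$. For $1\le k\le N$, condition
  $\mu$ on $t_{k+1},\dots,t_N$ and on $U(t_1,\dots,t_k)$. The Hurwitz moves on the
  first $k$ factors preserve these data and generate a countable group. So the
  conditional law of $(t_1,\dots,t_k)$ is almost surely Hurwitz-invariant. It is
  carried by tuples with a fixed product and a fixed span, which have genus zero by
  Proposition~\ref{prop:genus}, and it inherits (a) or (b). Applying
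  Lemma~\ref{lem:step} to it and integrating, we get
  \[
  \int\chi_{(t_1,\dots,t_{k-1})}\,d\mu
  =\frac1k\,\frac d{dy}\int\chi_{(t_1,\dots,t_k)}\,d\mu.
  \]
  Descending induction on $k$ gives \eqref{eq:main}.
\end{proof}

For example, the signed permutation $[1~2][3]\in D_3$ has angles
$\frac14,\frac12,\frac34$. Its $16$ shortest factorizations are the connected
maximal chains of \cite{KSS} for $(p,q)=(2,1)$. The product $t_1t_2$ has angles
$\frac13,\frac23$ for twelve of them and $\frac12,\frac12$ for the other four, and
\[
\tfrac{12}{16}\bigl(y^2-y+\tfrac29\bigr)+\tfrac4{16}\bigl(y^2-y+\tfrac14\bigr)
=y^2-y+\tfrac{11}{48}
=\tfrac13\tfrac d{dy}\Bigl[\bigl(y-\tfrac14\bigr)\bigl(y-\tfrac12\bigr)\bigl(y-\tfrac34\bigr)\Bigr].
\]
The 2-1 map of \cite{KSS} sends these chains onto the $8$ elements of
$\F_{(2,1)}$, for which $\chi=y(y-\frac12)(y-1)$. Here $t_1t_2$ is a $3$-cycle six
times and the identity twice, and
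\[
\tfrac68\bigl(y^2-y+\tfrac29\bigr)+\tfrac28\,y(y-1)=y^2-y+\tfrac16=\tfrac13\chi'(y).
\]

\section{Enumerative consequences}
\label{sec:enum}

We begin with the top coefficient of \eqref{eq:ej}. It expresses the size of a
Hurwitz orbit through factorizations with independent root lines.

\begin{cor}\label{cor:top}
  Let $X$ be a finite Hurwitz-stable set of $N$-tuples of genus zero with a common
  product, a common span of dimension $r$, and angles $\Theta$. Let $X^\circ$
  consist of the tuples in $X$ whose first $r$ root lines are independent. Then
  \begin{equation}\label{eq:top}
  \abs X\prod_{\theta\in\Theta}\theta
  =\binom Nr\sum_{\bt\in X^\circ}\ \prod_{\theta\in\Theta(t_1,\dots,t_r)}\theta.
  \end{equation}
  In particular, every finite Hurwitz orbit of genus zero contains a tuple whose
  first $r$ root lines are independent.
\end{cor}

\begin{proof}
  Take $j=k=r$ in \eqref{eq:ej}. If $\bt\notin X^\circ$, then
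  $\Theta(t_1,\dots,t_r)$ has fewer than $r$ elements and $e_r$ vanishes on it.
\end{proof}

Let us apply this to $X=\F_\lambda$ with $n\ge2$, where $r=n-1$ and $N=n+\ell-2$. A
tuple lies in $X^\circ$ exactly when $t_1\cdots t_{n-1}$ is an $n$-cycle, and then
the product of the angles is $(n-1)!/n^{n-1}$. The last $\ell-1$ factors must join
the cycles of $\alpha_\lambda$ along a tree. By the weighted Cayley formula
\cite{Moo70} they can be chosen in
$(\ell-1)!\,n^{\ell-2}\lambda_1\cdots\lambda_\ell$ ways. The first $n-1$ factors can
then be chosen in $n^{n-2}$ ways \cite{Den59}. Thus \eqref{eq:top} becomes
\[
\abs{\F_\lambda}\prod_{i=1}^\ell\frac{(\lambda_i-1)!}{\lambda_i^{\lambda_i-1}}
=\frac{N!}{(n-1)!\,(\ell-1)!}\cdot(\ell-1)!\,n^{\ell-2}\lambda_1\cdots\lambda_\ell
\cdot n^{n-2}\cdot\frac{(n-1)!}{n^{n-1}},
\]
which is \eqref{eq:hurwitz}.

For the identity element the whole polynomial depends only on the rank.

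\begin{cor}\label{cor:legendre}
  Let $X$ be a finite Hurwitz orbit of factorizations of the identity into $2r$
  reflections whose span has dimension $r$. Then
  \[
  \frac1{\abs X}\sum_{\bt\in X}\chi_{(t_1,\dots,t_k)}(y)
  =\frac{k!}{(2r)!}\,\frac{d^{2r-k}}{dy^{2r-k}}\bigl[y^r(y-1)^r\bigr].
  \]
  For $k=r$ this is the monic Legendre polynomial of degree $r$ for the interval
  $[0,1]$.
\end{cor}

\begin{proof}
  The genus is zero by Proposition~\ref{prop:genus}(2), and $\chi=y^r(y-1)^r$. The
  last assertion is Rodrigues' formula.
\end{proof}

For the rest of this section $W$ is a finite real reflection group. For $w\in W$,
let $\ell(w)$ be the reflection length and $F(w)$ the number of shortest reflection
factorizations. We write $u\le w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$. By Carter's
lemma \cite{Car72}, a factorization is shortest exactly when its root lines are
independent. So the eigenvalues of $w$ other than $1$ have $\ell(w)$ angles
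$\theta_1,\dots,\theta_{\ell(w)}\in(0,1)$, and we define
\[
P_w(y)=\frac{F(w)}{\ell(w)!}\prod_{j=1}^{\ell(w)}(y-\theta_j),
\qquad
q(w)=\sum_{j=1}^{\ell(w)}\theta_j(1-\theta_j).
\]
The polynomials $P_w$ satisfy an identity of Abel type.

\begin{cor}\label{cor:abel}
  For every $w\in W$ we have
  \[
  P_w(x+y)=\sum_{u\le w}P_u(y)\,F(u^{-1}w)\,
  \frac{x^{\ell(w)-\ell(u)}}{(\ell(w)-\ell(u))!}.
  \]
\end{cor}

\begin{proof}
  An element $u\le w$ of length $k$ is the product of the first $k$ factors in
  $F(u)F(u^{-1}w)$ shortest factorizations of $w$. Hence \eqref{eq:main} says that
  the $(\ell(w)-k)$th derivative of $P_w$ is $\sum_uP_u\,F(u^{-1}w)$, summed over
  these $u$. Now use Taylor's formula.
\end{proof}

For example, let $c$ be a Coxeter element of an irreducible group of rank $r$, with
Coxeter number $h$ and exponents $m_1,\dots,m_r$. Since $F(c)=h^rr!/\abs W$, see
\cite{Rip12}, we have $(-1)^rP_c(-p/h)=\prod_j(p+m_j)/\abs W$. This is the rational
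Catalan number of $W$. Thus Corollary~\ref{cor:abel} is an addition formula for
these numbers, and it extends to every element of $W$.

The case $j=2$ of \eqref{eq:ej} involves only the partial product itself.

\begin{cor}\label{cor:q}
  Let $\bt$ be uniformly distributed on a Hurwitz-stable set of factorizations of
  $w\in W$ into $N\ge2$ reflections, all of genus zero. Then
  \begin{equation}\label{eq:q}
  \mathbb E\,q(t_1\cdots t_k)=\frac{k(N-k)}{4(N-1)}+\frac{k(k-1)}{N(N-1)}\,q(w).
  \end{equation}
\end{cor}

\begin{proof}
  It is enough to treat one orbit, and the cases $k\le1$ are clear. The angles of
  $(t_1,\dots,t_k)$ have sum $k/2$, and an angle equal to $1$ contributes nothing to
  $\sum\theta(1-\theta)$. Therefore
  \[
  2e_2\bigl(\Theta(t_1,\dots,t_k)\bigr)=\frac{k(k-2)}4+q(t_1\cdots t_k).
  \]
  Substituting this into \eqref{eq:ej} gives \eqref{eq:q}.
\end{proof}

For a permutation in $\S_n$ with cycle lengths $m_1,m_2,\dots$ we have
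$6q=n-\sum_i1/m_i$. So \eqref{eq:q} gives the expected sum of the reciprocal cycle
lengths at every step of a random minimal transitive factorization. In the simply
laced case it also counts chains in the absolute order.

\begin{cor}\label{cor:ade}
  Let $W$ be a simply laced Weyl group, and let $w\in W$ have length $r\ge2$. In
  every Hurwitz orbit of shortest factorizations of $w$, the proportion of tuples
  with $t_1t_2\ne t_2t_1$ is
  \[
  p=\frac{9r-36q(w)}{r(r-1)}.
  \]
  The number of chains $1<u_1<\dots<u_{r-2}<w$ is
  \[
  F(w)\left(\frac r2-2+\frac{6q(w)}r\right).
  \]
\end{cor}

\begin{proof}
  The value of $q(t_1t_2)$ is $\frac12$ if the factors commute and $\frac49$
  otherwise. So the left side of \eqref{eq:q} for $k=2$ and $N=r$ is
  $\frac12-\frac p{18}$, which determines $p$.

  A chain of the given form omits one rank $i\in\set{1,\dots,r-1}$. It extends to a
  shortest factorization in two ways if $t_i$ and $t_{i+1}$ commute, and in three
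  ways otherwise. Hurwitz moves bring the pair $(t_i,t_{i+1})$ to the front
  unchanged, so the proportion of noncommuting pairs is $p$ for every $i$. Hence
  the number of chains is $(r-1)F(w)\bigl(\frac{1-p}2+\frac p3\bigr)$, and this
  simplifies to the stated value.
\end{proof}

For example, an element of $E_8$ with characteristic polynomial $(x^2-x+1)^4$ has
$q=\frac{10}9$. So exactly $\frac47$ of its shortest factorizations begin with two
noncommuting reflections. For Coxeter elements the chain count in
Corollary~\ref{cor:ade} agrees with that of Ripoll \cite{Rip12}. For the annular
intervals of type $D$ it can also be read from the zeta polynomial computed in
\cite{CPZ26}.

\begin{rmk}
  The genus hypothesis in Theorem~\ref{thm:main} is necessary. On any Hurwitz orbit
  that is finite, the mean of $\theta(t_1)$ is $\frac1N\sum_i\theta(t_i)$, so the
  case $j=k=1$ of \eqref{eq:ej} forces $g=0$. We do not know whether the theorem
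  holds for all invariant measures when $N>\dim U$, since Lemma~\ref{lem:bound}
  does not cover the eigenvalue $1$. Also, \eqref{eq:top} is empty when $N=r$, so it
  does not evaluate $F(w)$ itself. A uniform product formula for $F(w)$ is not
  obtained here.
\end{rmk}

\end{document}
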